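\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\hhh}{\mathtt{h}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\uuu}{\mathtt{u}}
\newcommand{\vvv}{\mathtt{v}}
\newcommand{\www}{\mathtt{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[On the geometric structure of overlapping limit sets]{On the geometric structure of conformal limit sets with overlaps}
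\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider countable conformal iterated function systems on $\R^d$ with arbitrary overlaps. Let $t$ be the Hausdorff dimension of the limit set. We show that, unless the limit set lies in an $l$--dimensional plane or sphere (an analytic curve if $d=2$), it meets every $l$--dimensional $C^1$--submanifold in a set of $\HH^t$--measure zero. We prove that the intersection has dimension uniformly less than $t$ if the finiteness parameter of the system is less than $t$ and either the pressure vanishes at $t$ or the mappings are similitudes whose linear parts generate a discrete group. This covers all homogeneous self-similar sets. Two examples show that neither of the two hypotheses can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

The objects of this note are the limit sets of countable conformal iterated function systems, as defined by Mauldin and Urba\'nski \cite{mu}, except that the pieces of the limit set may overlap in any way. Thus we keep the uniform contraction and the bounded distortion, and give up the open set condition together with all assumptions on the boundary of the seed set. The conformal measure can then no longer be used to measure the limit set $E$, and $t=\dimh(E)$ need not be given by the pressure. We ask how large a part of $E$ can lie on a smooth submanifold.

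Under the open set condition, Mattila \cite{ma1} showed that a self-similar set which is not contained in an $l$--plane meets every $l$--dimensional $C^1$--submanifold in an $\HH^t$--null set. K\"aenm\"aki \cite[Theorem 2.1]{k1} extended this to countable conformal systems, where spheres and analytic curves appear as further exceptions, and later \cite{k2} to finite systems that are conformal only on the limit set. Related rigidity theorems are in \cite{mau,dsu}. All these results assume the open set condition. For finite systems satisfying it, the stronger conclusion that the intersection has dimension less than $t$ should be regarded as known. It follows by standard counting from the uniform non-flatness of $E$; see \cite{klw,u,dfsu} for the non-flatness and \cite{fhr,jllw} for such counting. The same applies to finite systems with $\HH^t(E)>0$, since $E$ is then Ahlfors regular by \cite{akt}.

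We prove K\"aenm\"aki's theorem with no separation condition, and for finite systems we prove it for the packing measure as well. We then study when the dimension drops. The main positive result concerns similitudes whose linear parts generate a discrete group, and it allows arbitrary overlaps. The main negative result is an overlapping system with exponentially decaying contraction ratios for which a line carries the full dimension. Whether this can happen for a finite system is left open.

Let $d\ge2$, let $\Omega\subset\R^d$ be a bounded domain, and let $X\subset\Omega$ be compact and non-empty. Let $I$ be a finite or countably infinite set with at least two elements, and put $I^*=\bigcup_{n\ge1}I^n$. For each $i\in I$ let $\fii_i\colon\Omega\to\Omega$ be a conformal injection with $\fii_i(X)\subset X$. For $\iii=(i_1,\dots,i_n)\in I^*$ write $\fii_\iii=\fii_{i_1}\circ\dots\circ\fii_{i_n}$, $r_\iii=\sup_\Omega|\fii_\iii'|$ and $X_\iii=\fii_\iii(X)$. We call $\{\fii_i\}_{i \in I}$ a \emph{conformal iterated function system} (CIFS) if
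\begin{itemize}
\item[(C1)] the mappings $\fii_i$ have a common Lipschitz constant $s<1$;
\item[(C2)] there is $K\ge1$ such that $|\fii_\iii'(x)|\ge K^{-1}r_\iii$ for all $\iii\in I^*$ and $x\in\Omega$.
\end{itemize}
The \emph{limit set} is $E=\bigcup_{\iii\in I^\N}\bigcap_{n\ge1}X_{\iii|_n}$. The setting of \cite{k1} has two further assumptions, the open set condition (OSC) for the interior of $X$ and a density condition on $\partial X$.

By the chain rule, $K^{-1}r_\iii r_\jjj\le r_{\iii\jjj}\le r_\iii r_\jjj$. There is also $D\ge1$ such that
\begin{equation}\label{eq:dist}
\diam(X_\iii)\le Dr_\iii\quad\text{and}\quad|\fii_\iii(x)-\fii_\iii(y)|\ge D^{-1}r_\iii|x-y|
\end{equation}
for all $\iii\in I^*$ and $x,y\in X$. Indeed, any two points of $X$ are joined in $\Omega$ by a path of bounded length, and the injection $\fii_\iii$ maps the open ball $B(x,\varrho)$ onto a set containing $B(\fii_\iii(x),K^{-1}r_\iii\varrho)$ whenever $\varrho\le\dist(X,\partial\Omega)$; compare \cite[\S2]{mu}. The \emph{pressure} and the \emph{finiteness parameter} are defined by
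\[
Z_n(\sigma)=\sum_{\iii\in I^n}r_\iii^\sigma,\qquad P(\sigma)=\lim_{n\to\infty}\tfrac1n\log Z_n(\sigma),\qquad\theta=\inf\{\sigma\ge0:Z_1(\sigma)<\infty\}.
\]
Finite systems have $\theta=0$. On $(\theta,\infty)$ the pressure is finite and convex, hence continuous.

Let $0<l<d$ be an integer. We write $G(d,l)$ for the set of $l$--dimensional linear subspaces of $\R^d$ and $Q_V$ for the orthogonal projection onto $V^\perp$. We say that $E$ is \emph{$l$--irreducible} if, for $d\ge3$, its closure lies in no $l$--dimensional affine subspace or sphere and, for $d=2$, its closure lies in no analytic curve. An analytic curve means a one-dimensional real analytic submanifold, not necessarily connected; this is also what the proof in \cite{k1} produces. The $t$--dimensional packing measure is $\mathcal P^t$, and $\NN(A,r)$ is the least number of balls of radius $r$ that cover $A$. A set is \emph{$r$--separated} if its distinct points are at least $r$ apart.

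\section{Main result}

\begin{theorem}\label{thm:main}
Let $E$ be the limit set of a CIFS, let $t=\dimh(E)$ and $0<l<d$, and assume that $E$ is $l$--irreducible. Let $M\subset\R^d$ be an $l$--dimensional $C^1$--submanifold.
\begin{itemize}
\item[(1)] We have $\HH^t(E\cap M)=0$.
\item[(2)] If $I$ is finite, then $\mathcal P^t(E\cap M)=0$. In fact, $\sum_{n\ge1}2^{-nt}\NN(E\cap M',2^{-n})<\infty$ for every compact $M'\subset M$.
\item[(3)] Assume that $\theta<t$ and that one of the following holds:
\begin{itemize}
\item[(a)] $P(t)=0$;
\item[(b)] the mappings $\fii_i$ are similitudes whose linear parts generate a discrete subgroup of $GL_d(\R)$.
\end{itemize}
Then $\dimh(E\cap M)\le t-\delta$, where $\delta>0$ does not depend on $M$.
\end{itemize}
\end{theorem}

Part (1) is \cite[Theorem 2.1]{k1} without the OSC and without the condition on $\partial X$. In particular, if $t<d$ is a positive integer, then a $t$--irreducible limit set is purely $t$--unrectifiable. Part (2) is relevant because an overlapping limit set can have $\HH^t(E)=0<\mathcal P^t(E)$; see \cite{pss}.

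In the setting of \cite{k1} we have $t=\inf\{\sigma:P(\sigma)<0\}$ by \cite[Theorem 3.15]{mu}, so there the inequality $\theta<t$ implies (a) and suffices for the dimension to drop. Condition (b) puts no restriction on the translations. It holds if all the linear parts are equal, and also if the mappings are homotheties whose ratios are powers of one number. In Section \ref{sec:sharp} we show that (3) fails if either of its two assumptions is removed.

The proof rests on two lemmas. The first says that every cylinder $X_\iii$ has a subcylinder of comparable size which stays away from a given flat set. It is obtained by a blow-up like the one in \cite[Theorem 2.3]{k1}, and similar statements are in \cite{k2,dfsu}.

\begin{lemma}\label{lem:escape}
If $E$ is $l$--irreducible, then there are $\eps,\eta>0$, $p\in\N$ and a finite set $U\subset I^p$ with the following property. Let $A\subset E$ and $V\in G(d,l)$ satisfy
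\begin{equation}\label{eq:flat}
|Q_V(x-y)|\le\eps|x-y|\qquad\text{for all }x,y\in A.
\end{equation}
Then for every $\iii\in I^*$ with $X_\iii\cap A\ne\emptyset$ there is $\uuu\in U$ such that
\begin{equation}\label{eq:escape}
\dist(X_{\iii\uuu},A)\ge\eta r_\iii.
\end{equation}
\end{lemma}

\begin{proof}
Let $x_1,x_2,\dots$ be a dense sequence in $E$. We claim that there is $n\in\N$ such that
\begin{equation}\label{eq:nonflat}
\max_{k\le n}\dist(\fii_\iii(x_k),W)\ge r_\iii/n
\end{equation}
for all $\iii\in I^*$ and all $l$--dimensional affine subspaces $W$. Otherwise choose $\iii_n$ and $W_n$ violating \eqref{eq:nonflat} for each $n$, and put
\[
F_n=r_{\iii_n}^{-1}\bigl(\fii_{\iii_n}-\fii_{\iii_n}(x_1)\bigr),\qquad W_n'=r_{\iii_n}^{-1}\bigl(W_n-\fii_{\iii_n}(x_1)\bigr).
\]
Then $F_n(x_1)=0$, $|F_n'|\le1$ and $\dist(0,W_n')<1/n$. Along a subsequence, $F_n$ converges locally uniformly in $\Omega$ to a mapping $F$, and $W_n'$ converges to some $W\in G(d,l)$. As $E$ has at least two points, $F$ is not constant by \eqref{eq:dist}. A non-constant locally uniform limit of conformal injections is a conformal injection \cite[\S\S21 and 37]{v}. Since $F(x_k)\in W$ for all $k$, the closure of $E$ lies in $F^{-1}(W)$. For $d=2$ this set is an analytic curve. For $d\ge3$ it lies in an $l$--plane or an $l$--sphere, because $F$ is a M\"obius transformation by Liouville's theorem. This contradiction proves the claim.

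Put $\eta=1/(4n)$ and $\eps=\eta/(D+1)$. Choose $p$ with $Ds^p\le2\eta$, and let $U\subset I^p$ contain, for each $k\le n$, one word $\uuu$ with $x_k\in X_\uuu$. Given $A$, $V$ and $x\in X_\iii\cap A$, apply \eqref{eq:nonflat} to $V+x$. Since $\diam(X_{\iii\uuu})\le2\eta r_\iii$, we find $\uuu\in U$ with $\dist(X_{\iii\uuu},V+x)\ge2\eta r_\iii$. The points of $A$ within distance $(D+1)r_\iii$ of $x$ are within $\eta r_\iii$ of $V+x$. The other points of $A$ are at distance at least $r_\iii$ from $X_\iii$. This gives \eqref{eq:escape}.
\end{proof}

Call a non-empty set $A\subset E$ \emph{flat} if it satisfies \eqref{eq:flat} for some $V\in G(d,l)$. The set $E\cap M$ is a countable union of flat sets, and $E\cap M'$ is a finite union of flat sets if $M'\subset M$ is compact. \emph{It is therefore enough to prove the theorem for a flat set $A$ in place of $E\cap M$ and $E\cap M'$, with $\delta$ independent of $A$.} In particular, the theorem also holds for Lipschitz graphs with a small enough constant.

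The second lemma replaces the conformal measure. It is a form of Falconer's implicit method \cite{fa}.

\begin{lemma}\label{lem:pack}
If $\Gamma\subset I^*$ and the sets $X_\iii$, $\iii\in\Gamma$, are pairwise disjoint, then $\sum_{\iii\in\Gamma}r_\iii^t\le K^t$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is finite. If the claim fails, then $\sum_{\iii\in\Gamma}(r_\iii/K)^\sigma=1$ for some $\sigma>t$. Let $\mu$ be the projection of the Bernoulli measure with these weights to the limit set $E_\Gamma\subset E$ of $\{\fii_\iii\}_{\iii\in\Gamma}$. It has no atoms, and $\mu(X_\hhh)\le r_\hhh^\sigma$ for every concatenation $\hhh$ of words in $\Gamma$. Let $\gamma>0$ be the least distance between two of the sets $X_\iii$, $\iii\in\Gamma$. Given $B\subset E_\Gamma$ with at least two points, let $\hhh$ be the longest concatenation with $B\subset X_\hhh$, where the empty word has $X_\hhh=X$ and $r_\hhh=1$. By \eqref{eq:dist}, $\diam(B)\ge D^{-1}\gamma r_\hhh$, and so $\mu(B)\le(D/\gamma)^\sigma\diam(B)^\sigma$. The mass distribution principle gives $\dimh(E)\ge\sigma>t$, a contradiction.
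\end{proof}

An irreducible limit set has two disjoint cylinders, so the lemma shows that $t>0$. We now prove the parts of the theorem in order.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Suppose that $A$ is flat and $\HH^t(A)>0$. Then its Hausdorff content $c=\HH^t_\infty(A)$ is positive. Let $\varrho>0$, and for each $x\in A$ choose $\iii(x)\in I^*$ with $x\in X_{\iii(x)}$ and $r_{\iii(x)}<\varrho$. The closed ball of radius $Dr_{\iii(x)}$ about $x$ contains $X_{\iii(x)}$. The $5r$--covering theorem \cite[Theorem 2.1]{ma2} for these balls yields finitely many words $\iii=\iii(x)$ with pairwise disjoint cylinders and $\sum r_\iii^t\ge\frac c2(10D)^{-t}$. Extend each of them to a word $\iii\uuu$ satisfying \eqref{eq:escape}, and call the resulting family $\Gamma(\varrho)$. Its cylinders are pairwise disjoint, and
\[
\sum_{\jjj\in\Gamma(\varrho)}r_\jjj^t\ge\frac c2(10DK)^{-t}\min_{\uuu\in U}r_\uuu^t.
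\]
Their union lies in the $D\varrho$--neighbourhood of $A$ and has positive distance from $A$. Hence, if $\varrho_1,\varrho_2,\dots$ decrease fast enough, all the cylinders of $\bigcup_k\Gamma(\varrho_k)$ are pairwise disjoint. The lower bound above does not depend on $\varrho$, so this contradicts Lemma \ref{lem:pack}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $A$ be flat, and let $Y_n$ be a maximal $3D2^{-n}$--separated subset of $A$. Put $c_0=K^{-1}\min_{i\in I}r_i$. Each $y\in Y_n$ lies in a cylinder $X_\iii$ with $c_02^{-n}\le r_\iii\le2^{-n}$, and for fixed $n$ these cylinders are pairwise disjoint. Pass to the subcylinders $X_{\iii\uuu}$ given by \eqref{eq:escape}. They satisfy $r_{\iii\uuu}\ge c_12^{-n}$ for a constant $c_1>0$, and their points are at distance between $\eta c_02^{-n}$ and $D2^{-n}$ from $A$. Choose $q\in\N$ with $D2^{-q}<\eta c_0$. When $n$ runs through one residue class modulo $q$, all these subcylinders are pairwise disjoint. Lemma \ref{lem:pack} gives
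\[
\sum_{n\ge1}2^{-nt}\#Y_n\le q(K/c_1)^t.
\]
Up to a constant factor, $\#Y_n$ bounds both $\NN(A,2^{-n})$ and the number of disjoint balls centred in $A$ with radii in $(2^{-n-1},2^{-n}]$. The first bound proves the convergence of the series. By the second, the packing premeasure of $A$ is at most a constant multiple of every tail of the series above. Hence $\mathcal P^t(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3) under (a)]
Fix $\sigma_0\in(\theta,t)$ and put
\[
c=K^{-2t}Z_p(\sigma_0)^{-1}\min_{\uuu\in U}r_\uuu^t\in(0,1).
\]
By continuity of the pressure there is $\sigma\in(\sigma_0,t)$ with $(1-c)e^{pP(\sigma)}<1$. Let $A$ be flat and put $\Gamma_k=\{\iii\in I^{kp}:X_\iii\cap A\ne\emptyset\}$. Fix $n$, and for $1\le k\le n$ let $T_k$ be the sum of $r_\hhh^\sigma$ over all $\hhh\in I^{np}$ that begin with a word of $\Gamma_k$. If $k<n$ and $\iii\in\Gamma_k$, then $\iii\uuu\notin\Gamma_{k+1}$ for some $\uuu\in U$. With $m=(n-k-1)p$ and $Z_0=1$ we have
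\[
\sum_{\jjj\in I^m}r_{\iii\uuu\jjj}^\sigma\ge K^{-2\sigma}r_\iii^\sigma r_\uuu^\sigma Z_m(\sigma)\ge c\,r_\iii^\sigma Z_p(\sigma)Z_m(\sigma)\ge c\sum_{\jjj\in I^{m+p}}r_{\iii\jjj}^\sigma.
\]
Thus $T_{k+1}\le(1-c)T_k$, and
\[
\sum_{\iii\in\Gamma_n}r_\iii^\sigma=T_n\le(1-c)^{n-1}Z_{np}(\sigma).
\]
The right-hand side tends to zero exponentially. Since the cylinders of $\Gamma_n$ cover $A$, we get $\dimh(A)\le\sigma$.
\end{proof}

Under (b) it is useless to count words, since there may be far more words than pieces of $E$. Instead we move the points of $A$ by exchanging parts of their codes, and show that this produces exponentially many essentially different points of $E$ for each point of $A$. The way the gain is weighed against the loss resembles Kesten's pattern theorem \cite{ke}.

\begin{proof}[Proof of Theorem \ref{thm:main}(3) under (b)]
Let $L_\iii$ be the linear part of $\fii_\iii$, so that $r_\iii=\|L_\iii\|$, and let $\GG$ be the group generated by the $L_i$. Since $\GG$ is discrete, the homomorphism $L\mapsto\|L\|$ on $\GG$ has a finite kernel, and its image is $\{\beta^k:k\in\mathbb Z\}$ for some $0<\beta<1$.

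\emph{Step 1: exchanging blocks.} Fix $i\in I$. The cyclic group generated by $L_i$ has finite index in $\GG$, so some positive power $L_0$ of $L_i$ generates a normal subgroup of finite index. The quotient is a finite group, and is therefore generated by the images of the $L_j$, $j\in I$, as a semigroup. Choose finitely many words $\hhh$ such that the $L_\hhh$ represent all the cosets, and let $\gamma$ be the least of the numbers $r_\hhh$. Every $L\in\GG$ with $\|L\|\le\gamma$ equals $L_\hhh L_0^k$ with $k\ge0$. It is thus the linear part of some word.

Fix $p'$ with $s^{p'}\le\gamma\min_{\uuu\in U}r_\uuu$, and call the elements of $I^{p'}$ \emph{blocks}. For a block $\vvv$ and $\uuu\in U$ we have $\|L_\uuu^{-1}L_\vvv\|\le\gamma$. Hence we can fix a word $\vvv^\uuu$ which begins with $\uuu$ and has the same linear part as $\vvv$. With $\tau(\vvv,\uuu)=\fii_{\vvv^\uuu}(0)-\fii_\vvv(0)$ we have
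\begin{equation}\label{eq:exchange}
\fii_{\iii\vvv^\uuu\jjj}=\fii_{\iii\vvv\jjj}+L_\iii\tau(\vvv,\uuu).
\end{equation}
If several blocks of a word are exchanged, the translations in \eqref{eq:exchange} add up, because an exchange does not alter linear parts.

\emph{Step 2: discarding small cylinders.} Fix $\theta<\sigma_0<\sigma_1<t$, and choose $0<\rho<1$ with $\rho^{(\sigma_1-\sigma_0)/2}Z_{p'}(\sigma_0)\le\frac12$. Then
\begin{equation}\label{eq:thin}
\sum_{\hhh\in I^{np'},\ r_\hhh\le\rho^{n/2}}r_\hhh^{\sigma_1}\le\rho^{n(\sigma_1-\sigma_0)/2}Z_{p'}(\sigma_0)^n\le2^{-n}.
\end{equation}
Call a block $\vvv$ \emph{large} if $r_\vvv\ge\rho$. There are finitely many large blocks, since $Z_{p'}(\sigma_0)<\infty$. Consequently each of the sets
\[
\mathcal D_k=\{L\tau(\vvv,\uuu):L\in\GG,\ \|L\|=\beta^k,\ \vvv\text{ is large},\ \uuu\in U\}
\]
has at most $\Lambda$ elements, where $\Lambda\in\N$ does not depend on $k$. Give the elements of each $\mathcal D_k$ distinct \emph{labels} from $\{1,\dots,\Lambda\}$.

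\emph{Step 3: counting.} Let $A$ be flat, $n\ge6$ and $\beta^N>\rho^{n/2}$. Let $A_{n,N}$ be the set of points of $A$ that lie in some $X_\hhh$ with $\hhh\in I^{np'}$ and $r_\hhh=\beta^N$. Let $Y$ be a maximal $\frac\eta2\beta^N$--separated subset of $A_{n,N}$. We shall show that
\begin{equation}\label{eq:count}
\#Y\le Ce^{-cn}\beta^{-tN},
\end{equation}
where $C,c>0$ do not depend on $A$, $n$ or $N$.

For each $y\in Y$ fix a word $\hhh(y)$ as above. More than $n/2$ of its $n$ blocks are large, so at least $n/3$ are large and not in the first place. For such a block $\vvv$ write $\hhh(y)=\iii\vvv\jjj$, and call the integer $k<N$ with $r_\iii=\beta^k$ a \emph{level} of $y$. Different places give different levels. Choose $\uuu$ satisfying \eqref{eq:escape} for $\iii$, and put $\Delta(y,k)=L_\iii\tau(\vvv,\uuu)\in\mathcal D_k$. By \eqref{eq:exchange}, $y+\Delta(y,k)\in X_{\iii\uuu}$, and hence
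\begin{equation}\label{eq:delta}
|\Delta(y,k)|\le D\beta^k,\qquad\dist\bigl(y+\Delta(y,k),A\bigr)\ge\eta\beta^k.
\end{equation}

Fix $q\in\N$ with $2D\beta^q/(1-\beta^q)\le\eta/2$, and put $m=\lceil n/(3q)\rceil$ and $j=\lfloor m/(2\Lambda)\rfloor$. There are a residue class modulo $q$ and a set $Y'\subset Y$ with $\#Y'\ge\#Y/q$ such that every $y\in Y'$ has at least $m$ levels in this class. Consider the pairs $(y,S)$, where $y\in Y'$ and $S=\{k_1<\dots<k_j\}$ is a set of levels of $y$ in this class. Put
\[
z(y,S)=y+\Delta(y,k_1)+\dots+\Delta(y,k_j).
\]
By Step 1, this point lies in a cylinder $X_\hhh$ with $r_\hhh=\beta^N$. There are at least $\binom mj\#Y'\ge(2\Lambda)^j\#Y'$ pairs. So there is a family of at least $2^j\#Y/q$ pairs for which the sequence of labels of $\Delta(y,k_1),\dots,\Delta(y,k_j)$ is the same.

Let $(y,S)$ and $(y',S')$ be different pairs in this family, with associated points $z$ and $z'$. If $S=S'$, then the translations agree, and $|z-z'|=|y-y'|\ge\frac\eta2\beta^N$. Otherwise let $h$ be the first index with $k_h\ne k_h'$, say $k_h<k_h'$. The first $h-1$ translations of the two pairs agree. All the remaining ones except $\Delta(y,k_h)$ have levels at least $k_h+q$. Since $y'\in A$, \eqref{eq:delta} gives
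\[
|z-z'|\ge|y+\Delta(y,k_h)-y'|-\frac{2D\beta^{k_h+q}}{1-\beta^q}\ge\frac\eta2\beta^{k_h}\ge\frac\eta2\beta^N.
\]
Thus different pairs in the family give $\frac\eta2\beta^N$--separated points. By a volume estimate, a fixed proportion of these points is $3D\beta^N$--separated, and their cylinders are then pairwise disjoint. Lemma \ref{lem:pack} shows that $2^j\#Y/q$ is at most a constant times $\beta^{-tN}$. This is \eqref{eq:count}, with $c=(\log2)/(6q\Lambda)$.

\emph{Step 4: conclusion.} Choose $0<\delta\le t-\sigma_1$ with $\rho^{-\delta/2}<e^c$. For each $n$, cover $A$ by the cylinders in \eqref{eq:thin} and by the balls of radius $\frac\eta2\beta^N$ centred at the points of the sets $Y$. Only $O(n)$ values of $N$ occur. The sum of the $(t-\delta)$th powers of the diameters is therefore at most a constant times
\[
2^{-n}+ne^{-cn}\rho^{-\delta n/2},
\]
which tends to zero. Hence $\dimh(A)\le t-\delta$.
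\end{proof}

\section{Sharpness}\label{sec:sharp}

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$ and let $W=\R e_1$. By a homothety we mean a mapping $x\mapsto rx+a$ with $0<r<1$. The generalized Hausdorff measure with gauge $g$ is denoted by $\HH^g$.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$. There are systems of homotheties of each of the following two kinds whose limit set $E$ is $l$--irreducible for all $0<l<d$ and satisfies $\dimh(E\cap W)=\dimh(E)=t>0$.
\begin{itemize}
\item[(1)] The OSC holds with $X=[0,1]^d$, the ratios are powers of $\frac14$, $t=\frac12$ and $P(t)=0$. Moreover, $\HH^g(E\cap W)=\infty$, where $g$ is any prescribed increasing function with $g(r)/r^{1/2}\to\infty$ as $r\searrow0$.
\item[(2)] The finiteness parameter is $\theta=0$, and the ratios lie in a multiplicative group with two generators.
\end{itemize}
\end{theorem}

The first system satisfies both (a) and (b). So the assumption $\theta<t$ is needed in Theorem \ref{thm:main}(3), and in Theorem \ref{thm:main}(1) no larger gauge can replace $r^t$, even in the setting of \cite{k1}. The idea is that the part of the system on $W$ is irregular in the sense of \cite{mu}. The second system shows that the assumption ``(a) or (b)'' is needed too. There the mappings that leave $W$ create so many exact overlaps that they add nothing to the dimension.

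To check irreducibility, it is enough to see that $E$ spans $\R^d$ affinely. Indeed, suppose that $E$ lies in a $C^1$--submanifold $M$, and let $a$ be the fixed point of $\fii_i$. Then $a+r_i^n(x-a)\in M$ for all $x\in E$ and $n\in\N$, so $E-a$ lies in the tangent space of $M$ at $a$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Put $C_k=\prod_{j=1}^k2^{j+1}$. For each $k\ge1$ choose an integer $n_k\ge k+1$ so large that, with $\rho_k=4^{-n_k}$,
\begin{equation}\label{eq:gauge}
2(k+1)C_{k+1}r^{1/2}\le\min\{g(r),\,r^{1/2}\log(1/r)\}\qquad\text{for }0<r\le\rho_k.
\end{equation}
The mappings of the $k$th group are
\[
x\mapsto\rho_kx+(2^{-k}+j2^{1-n_k})e_1,\qquad0\le j<2^{n_k-k-1}.
\]
Let $n\ge d$ be a power of $2$, and add $n$ homotheties of ratio $(2n)^{-2}$. Choose them so that they map $X=[0,1]^d$ to disjoint cubes in $X\cap\{x_2\ge\frac12\}$ and so that their fixed points together with $W$ span $\R^d$. The OSC holds and $Z_1(\frac12)=\sum_k2^{-k-1}+\frac12=1$. Hence $P(\frac12)=0$ and $\dimh(E)\le\frac12$.

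Let $\mu$ be the distribution of the point of $E\cap W$ whose $k$th letter is chosen uniformly from the $k$th group, independently for all $k$. Put $R_k=\rho_1\cdots\rho_k$. The $k$th step of this construction consists of intervals of length $R_k$ and measure $C_kR_k^{1/2}$, whose left endpoints are $2\rho_k^{1/2}R_{k-1}$--separated. So if $k\ge2$ and $J\subset W$ is an interval of length $r\in[R_k,R_{k-1})$, then
\[
\mu(J)\le C_kR_k^{1/2}\Bigl(1+\frac r{\rho_k^{1/2}R_{k-1}}\Bigr)\le2C_kr^{1/2}.
\]
By \eqref{eq:gauge}, $\mu(J)\le k^{-1}\min\{g(r),r^{1/2}\log(1/r)\}$. The mass distribution principle gives $\HH^g(E\cap W)=\infty$ and $\dimh(E\cap W)\ge\frac12$.
\end{proof}

For the second example we use the following theorem of Hochman \cite[Theorem 1.5]{ho}. Suppose that a finite system of contracting similitudes of $\R$ has algebraic ratios and translations, and that different words give different mappings. Then the dimension of its limit set is the minimum of $1$ and the similarity dimension.

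\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
\emph{Step 1: the system.} Choose $k_0\ge3$ so large that
\begin{equation}\label{eq:k0}
\sum_{k\ge n}4k^32^{-k}\le e^{-n/2}\qquad\text{for all }n\ge k_0.
\end{equation}
Let $I_0$ consist of two letters of \emph{length} $1$ and, for each $k\ge k_0$ and $1\le j\le k^2$, four letters $\mathsf s^0_{k,j},\mathsf s^1_{k,j},\mathsf r^0_{k,j},\mathsf r^1_{k,j}$ of length $k$. Denote the length of $i\in I_0$ by $n_i$, and define $t$ by $\sum_{i\in I_0}3^{-tn_i}=1$. Then $t<1$ by \eqref{eq:k0}, and $3^{-t}<\frac12$. So the probabilities $p_i=3^{-tn_i}$ satisfy $3^{-n_i}\le p_i\le2^{-n_i}$.

Put $b=2^{10}$. Let $\lambda\le\frac13$ be a positive integer power of $\sqrt2-1$, to be fixed in Step 5, and note that $\lambda^j$ is irrational for all $j\ge1$. Choose algebraic numbers $c_1,c_2,c_{k,j},c'_{k,j},\tau_{k,j}\in(0,1)$ which are linearly independent over $\Q(\sqrt2)$. For $i\in I_0$ put $\fii_i(x)=3^{-n_i}x+a(i)e_1$, where the two letters of length $1$ have $a(i)=c_1$ and $a(i)=c_2$, and
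\[
a(\mathsf s^\omega_{k,j})=c_{k,j}+\omega\lambda^j3^{-2b^k}\tau_{k,j},\qquad a(\mathsf r^\omega_{k,j})=c'_{k,j}+\omega\tau_{k,j}\qquad(\omega=0,1).
\]
The alphabet $I$ consists of $I_0$ and $d-1$ \emph{outer} letters, whose mappings are $x\mapsto\lambda x+e_h$ for $2\le h\le d$. With $X$ the closed ball of radius $3$ and $\Omega$ the open ball of radius $4$ about the origin, this is a CIFS. Clearly $\theta=0$, and $E$ spans $\R^d$.

In a finite or infinite word over $I_0$, a letter is said to \emph{start at} $x$ if the letters before it have total length $x$.

\emph{Step 2: the lower bound.} The numbers $a(i)$, $i\in I_0$, are linearly independent over $\Q$, because the powers $\lambda^j$ are irrational. For $\www\in I_0^*$, the coefficient of $a(i)e_1$ in $\fii_\www(0)$ is $\sum3^{-x}$, summed over the positions $x$ at which the letter $i$ starts in $\www$. Hence $\fii_\www$ determines $\www$. By Hochman's theorem, the limit set of each finite subsystem of $I_0$ has its similarity dimension as its Hausdorff dimension. Exhausting $I_0$ by finite sets gives $\dimh(E\cap W)\ge t$.

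\emph{Step 3: exact overlaps.} It remains to prove that $\dimh(E)\le t$. Let $\mathcal F=\{\fii_\iii:\iii\in I^*\}$, as a set of mappings, and let $r_f$ be the ratio of $f\in\mathcal F$. It suffices to show that
\begin{equation}\label{eq:series}
\sum_{f\in\mathcal F}r_f^\sigma<\infty\qquad\text{for all }\sigma>t,
\end{equation}
since for every $\varrho>0$ the sets $f(X)$ with $r_f<\varrho$ cover $E$.

A word $\iii\in I^*$ is determined by three things. The first is the possibly empty word $\www$ over $I_0$ obtained by deleting the outer letters; let $N$ be its total length. The second is the integer-valued measure $\nu$ on $\{0,\dots,N\}$ which counts the outer letters inserted at each position of $\www$; let $J$ be its total mass. The third is the sequence of the $J$ outer letters. We have $r_\iii=3^{-N}\lambda^J$.

Given any such measure $\nu$, we say that a word over $I_0$ has a \emph{pattern} if, for some $x$, $k$ and $j$,
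\[
\mathsf s^1_{k,j}\text{ starts at }x,\qquad\mathsf r^0_{k,j}\text{ starts at }x+2b^k,\qquad\nu\bigl((x,x+2b^k]\bigr)=j.
\]
If this happens for the data $\www,\nu$ of $\iii$, replace these two letters by $\mathsf s^0_{k,j}$ and $\mathsf r^1_{k,j}$. The first coordinate of $\fii_\iii(0)$ changes by
\[
3^{-x}\lambda^{\nu([0,x])}\bigl(-\lambda^j3^{-2b^k}\tau_{k,j}+3^{-2b^k}\lambda^j\tau_{k,j}\bigr)=0,
\]
so $\fii_\iii$ is unchanged. The replacement reduces the number of letters of the form $\mathsf s^1_{k,j}$. Hence every $f\in\mathcal F$ is given by a word $\iii$ whose $\www$ has no pattern.

Let $\PP$ be the Bernoulli measure on $I_0^\N$ with weights $p_i$, and let $\pi(N,\nu)$ be the probability that the letters starting in $[0,N)$ form no pattern. Words of total length $N$ define disjoint cylinder sets of probability $3^{-tN}$. So at most $3^{tN}\pi(N,\nu)$ of them have no pattern, and for $\sigma>t$
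\begin{equation}\label{eq:reduce}
\sum_{f\in\mathcal F}r_f^\sigma\le\sum_{N\ge0}3^{-(\sigma-t)N}\sum_\nu\bigl((d-1)\lambda^t\bigr)^J\pi(N,\nu).
\end{equation}

\emph{Step 4: patterns are likely.} A \emph{$k$--cell} is an interval $[hb^k,(h+1)b^k)$ with $h\in\mathbb Z$, and its \emph{window} is its union with the two adjacent $k$--cells. A cell is \emph{occupied} if it has positive $\nu$--measure. An occupied $k$--cell is \emph{light} if its window lies in $[0,N)$ and has $\nu$--measure at most $k^2$. Let $\ell_k$ be the number of light $k$--cells. We claim that there is $k_1\ge\max\{k_0,11\}$, independent of $N$, $\nu$ and $\lambda$, such that
\begin{equation}\label{eq:pattern}
\pi(N,\nu)\le\exp(-2^k\ell_k)\qquad\text{for all }k\ge k_1.
\end{equation}

In the following estimates we condition on a finite initial word of total length $y$. The later letters are then still independent with the same distribution. If $x\ge y$ and $n\ge1$ are integers and no letter starts in $[x,x+n)$, then some letter $i$ with $n_i>n$ starts at one of the $n_i$ positions preceding $x$, and not before $y$. By \eqref{eq:k0},
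\begin{equation}\label{eq:gap}
\PP\bigl(\text{no letter starts in }[x,x+n)\bigr)\le\sum_{n_i>n}n_ip_i\le\min\{e^{-n/2},\tfrac12\}.
\end{equation}
In particular, a prescribed letter of length $k$ starts at $x$ with probability at least $\frac123^{-k}$.

Put $T=8^k$. Let $x_1<\dots<x_T$ be $2T$--separated integers with $x_1\ge y+T$, and let $i_1,\dots,i_T$ be letters of length $k$. Then
\begin{equation}\label{eq:trials}
\PP(i_h\text{ starts at }x_h\text{ for no }h)\le\kappa:=Te^{-T/2}+\bigl(1-\tfrac123^{-k}\bigr)^T.
\end{equation}
Indeed, let $F_h$ be the event that some letter starts in $[x_h-T,x_h)$ but $i_h$ does not start at $x_h$. The letters starting before $x_h-T$ determine $F_1,\dots,F_{h-1}$, and also whether a letter starts in $[x_h-T,x_h)$. Given these letters, $F_h$ has probability at most $1-\frac123^{-k}$. This bounds $\PP(\bigcap_hF_h)$ by the second term of $\kappa$. By \eqref{eq:gap}, the first term bounds the probability that no letter starts in one of the $T$ intervals.

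Write $m=b^k$, and let $[a,a+3m)$ be the window of a light $k$--cell, with $a\ge y$. Consider the $T^2$ positions $x=a+2Th$, $1\le h\le T^2$. As $2T^3+k\le m$, the interval $(x,x+2m]$ contains the cell and lies in the window. So $j(x)=\nu((x,x+2m])$ satisfies $1\le j(x)\le k^2$. Divide the positions into $T$ groups of $T$ consecutive ones. By \eqref{eq:trials}, with probability at least $1-T\kappa$ every group contains a position $x$ at which $\mathsf s^1_{k,j(x)}$ starts. In that case let $x_h$ be the first such position in the $h$th group, and condition on the initial word of total length $x_T+k$. Apply \eqref{eq:trials} to the positions $x_h+2m$ and the letters $\mathsf r^0_{k,j(x_h)}$. We find that the letters starting in the window form no pattern with probability at most $(T+1)\kappa$. Since $3^{-k}T=(8/3)^k$, we can choose $k_1$ so that
\[
(T+1)\kappa\le\tfrac12e^{-\Theta}\qquad\text{for all }k\ge k_1,\quad\text{where }\Theta=2^{k+2}.
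\]

Now take $n$ windows of light $k$--cells with gaps of length at least $m$ between them. Let $\phi_n$ be the supremum of the conditional probability that none of them contains a pattern, over all such choices and all initial words ending at or before the left endpoint of the first window. Put $\phi_0=1$. Let $z$ be the first position at or after the right endpoint of the first window at which a letter starts. By \eqref{eq:gap}, the probability that $z$ exceeds the left endpoints of exactly $h\ge1$ further windows is at most $e^{-hm/2}$. Conditioning on the letters that start before $z$, we get
\[
\phi_n\le\tfrac12e^{-\Theta}\phi_{n-1}+\sum_{h=1}^{n-1}e^{-hm/2}\phi_{n-1-h}.
\]
Since $m/2-2\Theta\ge2$, we have $\sum_{h\ge1}e^{-hm/2+(h+1)\Theta}\le\frac12$, and $\phi_n\le e^{-\Theta n}$ follows by induction. Taking every fourth light cell gives $n\ge\ell_k/4$ such windows. This proves \eqref{eq:pattern}.

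\emph{Step 5: summing over $\nu$.} Fix $N$, and let $H\ge0$ be the least integer with $b^H>N$. Let $O(\nu)$ be the total number of occupied $k$--cells with $1\le k\le H$. Then
\begin{equation}\label{eq:kraft}
\sum_{\nu\ne0}2^{-J}2^{-bO(\nu)}\le1.
\end{equation}
To see this, generate a measure at random. Declare $[0,b^H)$ occupied. Let every occupied $k$--cell with $k\ge1$ choose uniformly a non-empty set of its $b$ subcells to be occupied, and let every occupied $0$--cell receive mass $n\ge1$ with probability $2^{-n}$. The probability of obtaining $\nu$ is at least the corresponding term of \eqref{eq:kraft}.

For each $k$ there are at most $J$ occupied $k$--cells. At most $3$ of them have a window not contained in $[0,N)$, and at most $3J/k^2$ have a window of measure greater than $k^2$. Hence
\[
O(\nu)\le(k_1+5)J+3H+\sum_{k\ge k_1}\ell_k.
\]
Moreover, $b\sum_{k\ge k_1}\ell_k\le b2^{1-k_1}\max_{k\ge k_1}2^k\ell_k\le\max_{k\ge k_1}2^k\ell_k$. So \eqref{eq:pattern} yields
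\[
\pi(N,\nu)\le2^{-b\sum_{k\ge k_1}\ell_k}\le2^{b(k_1+5)J}\,2^{3bH}\,2^{-bO(\nu)}.
\]
Neither $t$ nor $k_1$ depends on $\lambda$, so we may now fix $\lambda$ with $(d-1)\lambda^t2^{b(k_1+5)}\le\frac12$. By \eqref{eq:kraft}, the inner sum in \eqref{eq:reduce} is at most $1+2^{3bH}\le1+(2N+2)^{3b}$. This proves \eqref{eq:series}.
\end{proof}

\begin{remark}
Both examples have infinitely many mappings. We do not know whether $\dimh(E\cap M)<t$ for every finite system with an $l$--irreducible limit set. When $\HH^t(E)=0$ and neither (a) nor (b) holds, Theorem \ref{thm:main}(2) is the best we can prove. By Theorem \ref{thm:sharp}(2), a positive answer would have to use more about finite systems than the equality $\theta=0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{akt} J.~Angelevska, A.~K\"aenm\"aki and S.~Troscheit, \emph{Self-conformal sets with positive Hausdorff measure}, Bull. Lond. Math. Soc. 52 (2020), 200--223.

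\bibitem{dfsu} T.~Das, L.~Fishman, D.~Simmons and M.~Urba\'nski, \emph{Badly approximable vectors and fractals defined by conformal dynamical systems}, arXiv:1603.01467.

\bibitem{dsu} T.~Das, D.~Simmons and M.~Urba\'nski, \emph{Dimension rigidity in conformal structures}, Adv. Math. 308 (2017), 1127--1186.

\bibitem{fa} K.~J.~Falconer, \emph{Dimensions and measures of quasi self-similar sets}, Proc. Amer. Math. Soc. 106 (1989), 543--554.

\bibitem{fhr} D.-J.~Feng, W.~Huang and H.~Rao, \emph{Affine embeddings and intersections of Cantor sets}, J. Math. Pures Appl. 102 (2014), 1062--1079.

\bibitem{ho} M.~Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. 180 (2014), 773--822.

\bibitem{jllw} L.~Jiang, B.~Li, R.~Li and Y.~Wu, \emph{Dimension drop for intersections of Cantor sets}, arXiv:2607.19813.

\bibitem{k1} A.~K\"aenm\"aki, \emph{On the geometric structure of the limit set of conformal iterated function systems}, Publ. Mat. 47 (2003), 133--141; arXiv:1701.08571.

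\bibitem{k2} A.~K\"aenm\"aki, \emph{Geometric rigidity of a class of fractal sets}, Math. Nachr. 279 (2006), 179--187; arXiv:1701.08586.

\bibitem{ke} H.~Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. 4 (1963), 960--969.

\bibitem{klw} D.~Kleinbock, E.~Lindenstrauss and B.~Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. 10 (2004), 479--523.

\bibitem{ma1} P.~Mattila, \emph{On the structure of self-similar fractals}, Ann. Acad. Sci. Fenn. Ser. A I Math. 7 (1982), 189--195.

\bibitem{ma2} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{mu} R.~D.~Mauldin and M.~Urba\'nski, \emph{Dimensions and measures in infinite iterated function systems}, Proc. London Math. Soc. 73 (1996), 105--154.

\bibitem{mau} V.~Mayer and M.~Urba\'nski, \emph{Finer geometric rigidity of limit sets of conformal IFS}, Proc. Amer. Math. Soc. 131 (2003), 3695--3702.

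\bibitem{pss} Y.~Peres, K.~Simon and B.~Solomyak, \emph{Self-similar sets of zero Hausdorff measure and positive packing measure}, Israel J. Math. 117 (2000), 353--379.

\bibitem{u} M.~Urba\'nski, \emph{Diophantine approximation and self-conformal measures}, J. Number Theory 110 (2005), 219--235.

\bibitem{v} J.~V\"ais\"al\"a, \emph{Lectures on $n$-Dimensional Quasiconformal Mappings}, Lecture Notes in Math. 229, Springer, 1971.

\end{thebibliography}

\end{document}
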